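\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\GT}{{\rm GT}}
\newcommand{\init}{{\rm in}}
\DeclareMathOperator{\im}{im}

\title{Period Coefficients and Toric Degenerations of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
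A coherent matching field determines a toric variety, which may or may not be a flat limit of the Grassmannian $\Gr(k,n)$. Suppose that this variety is projectively normal, terminal and Gorenstein of index $n$. We show that its classical period dominates the quantum period of the Grassmannian coefficient by coefficient, and that equality in a single suitable coefficient decides whether we have a toric degeneration. This holds for all $k$ and $n$, and for every maximal cone of multiplicity one in the tropical Grassmannian. For $2$-level polytopes the first coefficient suffices, which characterises the toric degenerations in which all coordinate Schubert divisors stay reduced. Those with a smooth torus-fixed point are classified by perfect graphs and can be recognised in polynomial time.
\end{abstract}

\tableofcontents

\section{Introduction}

A toric degeneration deforms a projective variety to a toric variety, and so turns many questions about it into questions about a polytope. For the Grassmannian $\Gr(k,n)$ in its Pl\"ucker embedding, the candidates are indexed by the maximal cones of the tropical Grassmannian, and a cone succeeds when its initial ideal is prime \cite{KM}. Primality is hard to decide. The toric variety attached to a cone is usually just one component of the flat limit, and the other components are hidden in the coordinate hyperplanes.

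Mirror symmetry singles out a class of toric degenerations. The \emph{classical period} of a Laurent polynomial $f$ is the generating series of the constant terms of its powers, and $f$ is a \emph{mirror partner} of a Fano manifold if this series is the regularised quantum period of the manifold \cite{ACGK}. Batyrev \cite{Bat} proposed to obtain mirror partners from \emph{small} toric degenerations, whose limits are Gorenstein and terminal, by taking one monomial for each facet of the polytope. The Gelfand-Tsetlin degeneration is small \cite{BCKS}, and its polynomial is a mirror partner of $\Gr(k,n)$ by work of Marsh and Rietsch \cite{MR}.

A coherent \emph{matching field} records the initial terms of the maximal minors of a generic matrix \cite{SZ}. Mohammadi and Shaw \cite{MS} asked which matching fields give toric degenerations. They answered this for $\Gr(3,n)$ under the assumption that the toric ideal is quadratic. Clarke, Higashitani and Mohammadi \cite{CHM} treated the block diagonal matching fields by joining their polytopes to the Gelfand-Tsetlin polytope through combinatorial mutations, and further families appear in \cite{CMZ,Mak}. For a matching field outside such families, the standard test is a comparison of whole Hilbert series \cite{BC}.

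We show that for small toric degenerations one coefficient of the classical period is enough. We work with weights $w$ of \emph{multiplicity one}, see Definition~\ref{def:mult}. These include all weights with a toric initial ideal, and all coherent matching fields. Such a weight has a point configuration $A$ with polytope $\cP_A$. We call $A$ \emph{terminal} if its toric variety is projectively normal and terminal with anticanonical bundle $\mathcal O(n)$. This is a condition on lattice points, see Definition~\ref{def:terminal}, and it holds whenever $w$ gives a projectively normal small toric degeneration. Let $f_A$ be the sum of the monomials given by the facet normals of $\cP_A$, and let $c_r(A)$ be the constant term of $f_A^{rn}$. We say that $r$ is \emph{complete} if every monomial of $f_A$ contributes to this constant term. We write $\GT$ for the Gelfand-Tsetlin configuration.

\begin{theorem}\label{thm:period}
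Let $w$ be a weight of multiplicity one whose configuration $A$ is terminal. Then $c_r(A)\ge c_r(\GT)$ for all $r\ge1$, and the following are equivalent.
\begin{itemize}
\item[(a)] The weight $w$ gives a toric degeneration of $\Gr(k,n)$.
\item[(b)] We have $c_r(A)=c_r(\GT)$ for one complete $r$.
\item[(c)] We have $c_r(A)=c_r(\GT)$ for all $r$, that is, $f_A$ is a mirror partner of $\Gr(k,n)$.
\end{itemize}
\end{theorem}

The criterion is simplest when $r=1$ is complete. This happens when $\cP_A$ is \emph{$2$-level}, meaning that each facet has all the remaining vertices on one parallel hyperplane. The Gelfand-Tsetlin polytope and the chain-order polytopes of \cite{Mak} are examples. A \emph{Cayley partition} of $A$ is a partition in which the indicator function of each block is affine. We call a toric degeneration \emph{reduced} if the limit of every Schubert divisor $P_I=0$ has a radical ideal.

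\begin{theorem}\label{thm:reduced}
A weight of multiplicity one gives a reduced toric degeneration of $\Gr(k,n)$ if and only if $\cP_A$ is $2$-level and $A$ has exactly $\binom{n-2}{k-1}$ finest Cayley partitions, each with $n$ blocks.
\end{theorem}

For a matching field, being $2$-level means being cut out by the clique inequalities of an explicit graph, see Proposition~\ref{prop:clique}. In the presence of a smooth fixed point all the conditions become graph theory. A generic $k\times(n-k)$ matrix $M$ defines a \emph{pointed} matching field, which selects the lightest term of each minor of every size. Let $H_M$ be the graph on the positions of $M$ in which $ia$ and $jb$ are adjacent if they share a row or a column, or if $M_{ia}+M_{jb}>M_{ib}+M_{ja}$. A graph is \emph{Berge} if neither it nor its complement has an induced odd cycle of length at least five.

\begin{theorem}\label{thm:pointed}
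Every toric initial ideal of $\Gr(k,n)$ whose variety is smooth at some torus-fixed point is, up to rescaling the variables, the ideal of a pointed matching field. The pointed matching field of $M$ gives a reduced toric degeneration if and only if
\begin{itemize}
\item[(i)] the graph $H_M$ is Berge, and
\item[(ii)] among the six perfect matchings of each $3\times3$ submatrix, exactly one is a stable set and exactly one is a clique of $H_M$.
\end{itemize}
These conditions can be tested in time polynomial in the size of $M$, with $k$ and $n$ both varying.
\end{theorem}

The implication (a)$\Rightarrow$(c) of Theorem~\ref{thm:period} is Batyrev's prediction, which has been approached by counting holomorphic discs \cite{NNU,GM,Ton}. We give an algebraic proof, but the main new points are the inequality and the implication (b)$\Rightarrow$(a). We degenerate the space of rational curves through a point of the torus. This space does not see the hidden components of the limit, and its degree is a period coefficient. That such degrees compute quantum periods of flag varieties is due to Braverman \cite{Bra}. The relation between lines on toric varieties and Cayley partitions is due to Ito \cite{Ito} and to Ilten and Zotine \cite{IZ}. The use of perfect graphs for ideals of minors goes back to Sturmfels and Sullivant \cite{SS,SulSym}, and the sufficiency of (i) and (ii) is close to their results.

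We do not settle the question of \cite{MS} in full. Our theorems do not cover limits that fail to be normal, which occur for $\Gr(3,9)$ by \cite{BC}, or that fail to be terminal. Outside the pointed case we give no efficient test for the hypotheses on $\cP_A$.

\medskip
\noindent{\bf Structure of the paper.}
In \S\ref{sec:prelim} we define configurations and their periods, and show that coherent matching fields have multiplicity one. In \S\ref{sec:curves} we describe the curves through a point of a toric variety, compare them with limits of curves on the Grassmannian, and prove Theorem~\ref{thm:period}. In \S\ref{sec:two} we prove Theorem~\ref{thm:reduced} and describe the $2$-level matching field polytopes. In \S\ref{sec:pointed} we prove Theorem~\ref{thm:pointed} and give examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toric degenerations and their polytopes}

We work over $\CC$, fix $2\le k\le n-2$, and put $m=n-k$. Let $\II$ be the set of $k$-subsets of $[n]$. We write $G\subset\CC[P_I:I\in\II]$ for the Pl\"ucker ideal and $R=\CC[P_I]/G$. For $w\in\ZZ^\II$, the initial ideal $\init_w(G)$ is formed from the terms of lowest weight.

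A \emph{configuration} is a family $A=(v_I)_{I\in\II}$ that generates a lattice $L$, such that some linear function $\deg:L\to\ZZ$ takes the value one on every $v_I$. It has a semigroup ring $S=\CC[\NN A]\subset\CC[L]$, a toric ideal $J_A\subset\CC[P_I]$, a projective variety $X_A$ and a polytope $\cP_A={\rm Conv}(A)$. Let $\sigma$ be the cone spanned by $A$. We call $A$ \emph{normal} if $\NN A=\sigma\cap L$. For a facet $F$ of $\cP_A$, the \emph{facet function} $\ell_F$ is the primitive element of the dual lattice $L^*$ that vanishes on $F$ and is non-negative on $A$. The facet functions span the extremal rays of the dual cone $\sigma^\vee$.

\begin{definition}\label{def:mult}
A weight $w$ has \emph{multiplicity one}, with configuration $A$, if after rescaling the variables the ideals $\init_w(G)$ and $J_A$ generate the same ideal of $\CC[P_I^{\pm1}]$. It \emph{gives a toric degeneration} if moreover $\init_w(G)=J_A$. This degeneration is \emph{reduced} if $\init_w(G+\langle P_I\rangle)$ is radical for every $I$.
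\end{definition}

If $w$ has multiplicity one then $\init_w(G)\subseteq J_A$, because $J_A$ is prime and contains no variable. Therefore
\begin{equation}\label{eq:hilb}
w\text{ gives a toric degeneration}\iff \dim S_d\ge\dim R_d\text{ for all }d.
\end{equation}

\subsection{Classical periods}

\begin{definition}\label{def:terminal}
A configuration $A$ is \emph{terminal} if it is normal and there is $u_0\in L$ of degree $n$ such that the elements $\ell\in\sigma^\vee\cap L^*$ with $\ell(u_0)=1$ are exactly the facet functions.
\end{definition}

The second condition says that $n\cP_A$ is reflexive with interior point $u_0$, and that the only non-zero lattice points of the polar polytope are its vertices. For a normal toric degeneration the reflexivity is automatic.

\begin{lemma}\label{lem:gor}
If $w$ gives a toric degeneration and $A$ is normal, then there is $u_0\in L$ of degree $n$ with $\ell_F(u_0)=1$ for all facets $F$.
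\end{lemma}

\begin{proof}
The ring $S$ is a Cohen-Macaulay domain with the Hilbert series of $R$, and $R$ is Gorenstein with canonical module $R(-n)$. By Stanley's criterion \cite{Sta}, the canonical module of $S$ is $S(-n)$. This module is spanned by the interior lattice points of $\sigma$, and so its generator has height one above every facet.
\end{proof}

Let $A$ be terminal, and put $f_A=\sum_Fx^{\bar\ell_F}$, where $\bar\ell_F$ is the class of $\ell_F$ in $L^*/\ZZ\deg$. If $\sum m_F\ell_F=r\deg$, then evaluation at $u_0$ gives $\sum m_F=rn$. Hence only the powers $f_A^{rn}$ have a constant term, and it is
\begin{equation}\label{eq:period}
c_r(A)=\sum_{\sum m_F\ell_F=r\deg}\frac{(rn)!}{\prod_Fm_F!},\qquad m_F\in\NN.
\end{equation}
The integer $r$ is complete if each facet $F$ has $m_F>0$ in some term of this sum. Complete integers exist because $\deg$ lies in the interior of $\sigma^\vee$. If the facet functions generate $\sigma^\vee\cap L^*$, then the largest facet width $r=\max_{F,I}\ell_F(v_I)$ is complete.

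\subsection{Matching fields}\label{sec:mf}

A \emph{matching} of a set of rows $U\subseteq[k]$ is an injection $\nu:U\to[n]$, which we also view as a set of edges $(l,\nu(l))$. Given a $k\times n$ matrix $M$, its weight is $M(\nu)=\sum_{l\in U}M_{l,\nu(l)}$. Suppose that for each $I\in\II$ there is a unique lightest matching $\mu_I$ of $[k]$ with image $I$. Then $\Lambda=\{\mu_I\}$ is the \emph{coherent matching field} induced by $M$. Its configuration $A_\Lambda$ consists of the vectors $v_I=\sum_ie_{i,\mu_I(i)}$, and its weight is $w_I=M(\mu_I)$. We write $\cP_\Lambda$ and $J_\Lambda$ for the polytope and ideal of $A_\Lambda$. After changing the signs of the variables we have $\init_w(G)\subseteq J_\Lambda$, see \cite[Lemma 11.3]{Stu}.

Without changing $\Lambda$ we may assume that $M$ is \emph{generic}: its entries are integers, and distinct sets of entries have distinct sums. For $y\in\RR^n$ we put $M^y(\nu)=M(\nu)-\sum_{a\in\im\nu}y_a$.

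\begin{lemma}\label{lem:free}
Suppose that $\nu$ is the unique matching of $U$ minimising $M^y$. Suppose that a matching $\nu'$ of $U$ misses the column $a$ and minimises $M^y$ among the matchings of $U$ with image in $\im\nu'\cup\{a\}$. Then $\nu$ misses $a$.
\end{lemma}

\begin{proof}
Otherwise the symmetric difference of $\nu$ and $\nu'$ contains an alternating path from $a$ to a column of $\im\nu'\setminus\im\nu$. Exchange the edges of $\nu$ and $\nu'$ along this path. The value of $M^y$ on $\nu'$ does not decrease, so its value on $\nu$ does not increase. This contradicts uniqueness.
\end{proof}

The next lemma is a form of the description of supports in \cite{SZ}. Let $E_i=\{\mu(i):\mu\in\Lambda\}$.

\begin{lemma}\label{lem:corner}
For each row $i$ there is a matching $\nu_i$ of $[k]\setminus\{i\}$ such that $E_i=[n]\setminus\im\nu_i$, and $\nu_i\cup\{(i,a)\}\in\Lambda$ for all $a\in E_i$.
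\end{lemma}

\begin{proof}
Let $U=[k]\setminus\{i\}$ and $y_a=M_{ia}$. By genericity a unique matching $\nu_i$ of $U$ minimises $M^y$. A matching $\mu$ of $[k]$ with image $I$ has $M(\mu)=M^y(\mu|_U)+\sum_{a\in I}y_a$. So $\nu_i\cup\{(i,a)\}\in\Lambda$ for every $a\notin\im\nu_i$. Conversely, for $\mu\in\Lambda$ we apply Lemma~\ref{lem:free} to $\mu|_U$ and find that $\nu_i$ misses $\mu(i)$.
\end{proof}

The following is closely related to the study of the tropical Stiefel map in \cite{FR}.

\begin{proposition}\label{prop:mult}
The weight of a coherent matching field $\Lambda$ has multiplicity one, with configuration $A_\Lambda$.
\end{proposition}

\begin{proof}
Let $z_{ia}$ be the signed Pl\"ucker variable of the columns $\im\nu_i$ followed by $a$, which is zero for $a\notin E_i$. On a $k\times n$ matrix, $z_{ia}$ is the value at column $a$ of a covector $\xi_i$. Hence $\Delta_I=\det(z_{ia})_{i\in[k],a\in I}$ evaluates to $\det(\xi_1,\dots,\xi_k)P_I$, and $P_I\Delta_{I'}-P_{I'}\Delta_I\in G$ for all $I$ and $I'$.

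By Lemma~\ref{lem:corner} the weight of $z_{ia}$ is $M(\nu_i)+M_{ia}$. So the only lightest term of $\Delta_I$ is $\pm z^{v_I}$, and its weight is $w_I+\sum_iM(\nu_i)$. It follows that $P_Iz^{v_{I'}}\equiv\pm P_{I'}z^{v_I}$ modulo $\init_w(G)$. In the Laurent ring we obtain $P_I\equiv\pm\lambda z^{v_I}$ with a unit $\lambda$ independent of $I$. Thus every relation $\sum n_Iv_I=0$ gives $\prod P_I^{n_I}\equiv\pm1$. The sign is positive since $\init_w(G)\subseteq J_\Lambda$.
\end{proof}

\section{Degenerations of rational curves}\label{sec:curves}

Throughout this section $w$ has multiplicity one, its configuration $A$ is normal, and $r\ge1$ is fixed.

\subsection{Curves through a point of the torus}

Let $\mathfrak a$ be a homogeneous ideal in the variables $P_I$, over some base ring, and let $p$ be a point of its affine cone. Consider the tuples $g=(g_I(s))$ of polynomials of degree at most $r$ with $g(0)=p$. We define $Y(\mathfrak a,p)$ to be the scheme of such tuples cut out by the coefficients of the polynomials $h(g(s))$ for $h\in\mathfrak a$. Its formation commutes with base change. Let $Y^\circ(\mathfrak a,p)$ be the open subscheme where the $g_I$, viewed as binary forms of degree $r$, have no common zero. This is the scheme of morphisms of degree $r$ from $\PP^1$ to $V(\mathfrak a)$ that send $0$ to $[p]$.

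We grade the coordinate ring of $Y(\mathfrak a,p)$ by giving degree $j$ to the coefficients of $s^j$. For a graded scheme over a field, of dimension at most $q$ and with Hilbert series $H(\tau)$, we put $e_q=\lim_{\tau\to1}(1-\tau)^qH(\tau)$. This number is the sum of the numbers $e_q$ of the $q$-dimensional components, counted with their multiplicities.

An \emph{$r$-decomposition} is a multiset $D=\{\ell_1,\dots,\ell_q\}$ of non-zero elements of $\sigma^\vee\cap L^*$ with sum $r\deg$. It is a \emph{facet decomposition} if all its parts are facet functions. In that case we put $D!=\prod_Fm_F!$, where $m_F$ is the multiplicity of $\ell_F$. Let $T={\rm Hom}(L,\CC^*)$ be the dense torus of the affine cone over $X_A$. For $p\in T$, let $Y_D$ be the set of tuples
\begin{equation}\label{eq:curve}
g_I(s)=p^{v_I}\prod_{j=1}^q(1+z_js)^{\ell_j(v_I)},\qquad z\in\CC^q.
\end{equation}

\begin{lemma}\label{lem:toric}
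Let $p\in T$.
\begin{itemize}
\item[(i)] The schemes $Y(\init_w(G),p)$ and $Y(J_A,p)$ are equal.
\item[(ii)] Each $Y_D$ is closed and irreducible of dimension $|D|$, and these sets cover $Y(J_A,p)$.
\item[(iii)] A facet decomposition $D$ is determined by $Y_D$, and $e_{|D|}(Y_D)=1/D!$.
\item[(iv)] For a facet decomposition $D$, a general $g\in Y_D$ is a morphism to the smooth locus of $X_A$ with $H^1(\PP^1,g^*T_{X_A}\otimes\mathcal O(-1))=0$. In particular $Y(J_A,p)$ is smooth at $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every element of $J_A$ has a monomial multiple in $\init_w(G)$. A monomial evaluated at $g(s)$ is an invertible power series, so both ideals impose the same equations.

(ii) The map $z\mapsto g$ is graded and only $z=0$ is sent to the constant tuple. Hence it is finite. Conversely, a point $g$ of $Y(J_A,p)$ defines a homomorphism $L\to\CC(s)^*$ with $v_I\mapsto g_I$. The order of vanishing at each point of $\CC^*$ is an element of $\sigma^\vee\cap L^*$, and so is the function $v_I\mapsto r-\deg_sg_I$. The non-zero ones among these form an $r$-decomposition. Then $g$ has the form \eqref{eq:curve}, with $z_j=0$ for the last function.

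(iii) Let the $z_j$ be distinct and non-zero. Suppose that the same $g$ arises from an $r$-decomposition $\{\ell'_i\}$ with parameters $z'_i$. Then $\ell_j$ is the sum of those $\ell'_i$ with $z'_i=z_j$, and no part is left over. As $\ell_j$ is primitive on an extremal ray, each of these sums has one term. So $g$ determines $D$, and the finite map $\CC^q\to Y_D$ has degree $D!$. The formula follows since $e_q(\CC^q)=1$.

(iv) Take $z$ as in (iii). The curve lies in the dense orbit except at the points $s=-1/z_j$, where it meets the orbit of a facet. The variety $X_A$ is normal, so it is smooth along these orbits. The vector fields of the torus generate $g^*T_{X_A}$ at a general point. Hence this bundle is a sum of line bundles of non-negative degree, which gives the vanishing. Smoothness follows from \cite[Theorem II.1.7]{Kol}.
\end{proof}

\subsection{Limits of curves on the Grassmannian}

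Let $O=\CC[[t]]$ and $\KK=\CC((t))$. Let $\mathcal G$ be the intersection with $O[P_I]$ of the ideal of $\KK[P_I]$ generated by the polynomials $h(t^{w_I}P_I)$ for $h\in G$. The ring $\cR=O[P_I]/\mathcal G$ is flat over $O$, and
\[
\cR[t^{-1}]\cong R\otimes\KK,\qquad \cR/t\cR=\CC[P_I]/\init_w(G).
\]
Let $\cR^\circ$ be obtained from $\cR$ by inverting all the $P_I$. Then $\cR^\circ/t\cR^\circ=\CC[L]$, so the family is smooth along $T$. By Hensel's lemma every $p\in T$ lifts to an $O$-point $\tilde p$.

Let $\cV\subseteq Y(\mathcal G,\tilde p)$ be the scheme-theoretic closure of the generic fibre of $Y^\circ(\mathcal G,\tilde p)$. The tangent bundle of $\Gr(k,n)$ is globally generated with determinant $\mathcal O(n)$, so this generic fibre is smooth of pure dimension $rn$. We define $d_r=e_{rn}(\cV_\KK)$. By homogeneity $d_r$ depends only on $k$, $n$ and $r$, and not on $w$ or $\tilde p$.

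The scheme $\cV$ is graded and flat over $O$, so its two fibres have the same Hilbert series. By Lemma~\ref{lem:toric}(i), its special fibre satisfies
\begin{equation}\label{eq:limit}
\cV_0\subseteq Y(J_A,p)\quad\text{as schemes},\qquad e_{rn}(\cV_0)=d_r.
\end{equation}

\begin{lemma}\label{lem:valid}
Suppose that every facet function is a part of some facet decomposition $D$ such that $Y_D\subseteq\cV_0$ for all $p\in T$. Then $w$ gives a toric degeneration.
\end{lemma}

\begin{proof}
Fix a degree $d$ and let $\mathcal L=\cR[t^{-1}]_d\cap\cR^\circ$. Since $t$ is a prime element of the Noetherian domain $\cR^\circ$, the set $\mathcal L$ is the unit ball of the $t$-adic norm on the $\KK$-vector space $\cR[t^{-1}]_d$. As $\KK$ is complete, $\mathcal L$ is a free $O$-module of rank $\dim R_d$. Reduction modulo $t$ embeds $\mathcal L/t\mathcal L$ in $\CC[L]$. By \eqref{eq:hilb} it is enough to show that the image lies in $S_d$.

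Let $h\in\mathcal L$ have reduction $\sum_u\gamma_ux^u$. Take $D=\{\ell_1,\dots,\ell_q\}$ as in the statement, and fix distinct non-zero numbers $z_1,\dots,z_q$. For any $p\in T$, the curve $g$ in \eqref{eq:curve} is a point of $\cV_0$. By flatness it lifts to a point $\tilde g$ of $\cV$ over a finite extension $O'=\CC[[t^{1/e}]]$.

On the one hand, $h$ is a polynomial in the $P_I$ over $\KK$, so $h(\tilde g(s))$ is a polynomial in $s$ of degree at most $rd$. On the other hand, $h\in\cR^\circ$ and every $\tilde g_I(s)$ is a unit of $O'[[s]]$. So $h(\tilde g(s))$ lies in $O'[[s]]$, and its reduction is
\[
\sum_u\gamma_u\,p^u\prod_{j=1}^q(1+z_js)^{\ell_j(u)}.
\]
This series is therefore a polynomial of degree at most $rd$ for every $p\in T$. The characters $p\mapsto p^u$ are linearly independent, so each product with $\gamma_u\ne0$ is itself a polynomial. Hence $\ell_j(u)\ge0$ for all $j$.

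Letting $D$ vary, we find that every $u$ with $\gamma_u\ne0$ lies in $\sigma\cap L=\NN A$.
\end{proof}

\subsection{Comparison of periods}

\begin{proposition}\label{prop:key}
Suppose that no $r$-decomposition has more than $rn$ parts, and that all those with $rn$ parts are facet decompositions. Let $N_r=\sum1/D!$, summed over the $r$-decompositions with $rn$ parts.
\begin{itemize}
\item[(i)] We have $N_r\ge d_r$.
\item[(ii)] If $w$ gives a toric degeneration, then $N_r=d_r$.
\item[(iii)] If $N_r=d_r$ and every facet function occurs in an $r$-decomposition with $rn$ parts, then $w$ gives a toric degeneration.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p\in T$. By Lemma~\ref{lem:toric}, the scheme $Y(J_A,p)$ has dimension at most $rn$. Its components of that dimension are the $Y_D$ with $|D|=rn$, and it is reduced at their generic points. So \eqref{eq:limit} gives
\[
d_r=\sum_{|D|=rn,\ Y_D\subseteq\cV_0}\frac1{D!}.
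\]
This proves (i). If $N_r=d_r$, then every $Y_D$ with $|D|=rn$ lies in $\cV_0$, whatever the choice of $p$. So (iii) follows from Lemma~\ref{lem:valid}.

For (ii), let $|D|=rn$ and let $g\in Y_D$ be general. The special fibre of the flat family ${\rm Proj}\,\cR$ is now $X_A$, so the family is smooth along the image of $g$. By Lemma~\ref{lem:toric}(iv) and \cite[Theorem II.1.7]{Kol}, the scheme $Y^\circ(\mathcal G,\tilde p)$ is smooth over $O$ at $g$. Thus $g$ lies in the closure of the generic fibre. Hence $Y_D\subseteq\cV_0$ and $N_r=d_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $u_0$ be as in Definition~\ref{def:terminal}. Every non-zero $\ell\in\sigma^\vee\cap L^*$ has $\ell(u_0)\ge1$, with equality exactly for the facet functions. As $\deg u_0=n$, the hypothesis of Proposition~\ref{prop:key} holds for every $r$. By \eqref{eq:period} we have $c_r(A)=(rn)!\,N_r$.

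The configuration $\GT$ comes from a toric degeneration and is terminal \cite{BCKS,Stu}. Applying Proposition~\ref{prop:key}(ii) to it gives $c_r(\GT)=(rn)!\,d_r$. Now apply the proposition to $A$. Part (i) is the inequality, part (ii) gives (a)$\Rightarrow$(c), and part (iii) gives (b)$\Rightarrow$(a). Finally (c)$\Rightarrow$(b) holds because complete integers exist.
\end{proof}

\section{Reduced toric degenerations}\label{sec:two}

\subsection{Two-level polytopes and Cayley partitions}

The polytope $\cP_A$ is $2$-level if every facet function takes only the values $0$ and $1$ on $A$. The next lemma is standard, see \cite{SulCom}.

\begin{lemma}\label{lem:two}
If $\cP_A$ is $2$-level, then $A$ is normal and the facet functions generate $\sigma^\vee\cap L^*$.
\end{lemma}

\begin{proof}
Given a non-zero $u\in\sigma\cap L$, choose $v_I$ in the smallest face of $\sigma$ containing $u$. If $\ell_F(v_I)=1$ then $\ell_F(u)\ge1$. So $u-v_I\in\sigma$, and we conclude by induction on the degree. For the second claim, exchange the roles of the $v_I$ and the $\ell_F$.
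\end{proof}

\begin{lemma}\label{lem:reduced}
Suppose that $w$ gives a toric degeneration. It is reduced if and only if $\cP_A$ is $2$-level.
\end{lemma}

\begin{proof}
The variable $P_I$ is a non-zerodivisor in both $R$ and $S$. Comparing Hilbert functions gives $\init_w(G+\langle P_I\rangle)=J_A+\langle P_I\rangle$. So the degeneration is reduced exactly when every ideal $x^{v_I}S$ is radical.

If $\cP_A$ is $2$-level, then $S$ is normal and $x^{v_I}S$ is the intersection of the prime ideals of the facets not containing $v_I$.

Conversely, a domain $B$ in which $bB$ is radical is integrally closed in $B[b^{-1}]$. Indeed, if $a/b^e$ is integral with $e\ge1$, then a power of $a$ lies in $bB$. So $a\in bB$ and we can lower $e$. Inverting the $x^{v_I}$ one at a time shows that $S$ is integrally closed in $\CC[L]$, and hence normal. The local ring of $S$ at the prime of a facet $F$ is then a discrete valuation ring, in which $x^{v_I}$ has order $\ell_F(v_I)$. This order is at most one.
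\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
The lines through a point of $\Gr(k,n)$ form the Segre variety $\PP^{k-1}\times\PP^{m-1}$, and for $r=1$ the scheme $\cV_\KK$ is the product of its affine cone with a line. Hence $d_1=\binom{n-2}{k-1}$.

By Lemma~\ref{lem:reduced} we may assume that $\cP_A$ is $2$-level. A $1$-decomposition is the same as a Cayley partition, the parts being the indicator functions of the blocks. By Lemma~\ref{lem:two}, the finest ones are the facet decompositions. They have $D!=1$. Each $\ell_F$ occurs in one of them, since $\deg-\ell_F\in\sigma^\vee$.

If there are $d_1$ finest partitions and each has $n$ blocks, then Proposition~\ref{prop:key}(iii) applies with $r=1$. Conversely, suppose that $w$ gives a toric degeneration. Then $A$ is terminal by Lemmas~\ref{lem:gor} and \ref{lem:two}. So every finest partition has $n$ blocks, and there are $d_1$ of them by Proposition~\ref{prop:key}(ii).
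\end{proof}

\subsection{Clique inequalities for matching fields}

We return to the notation of \S\ref{sec:mf}. Let $\Gamma_\Lambda$ be the graph on the edges $(i,a)$ with $a\in E_i$, in which two are adjacent if no matching of $\Lambda$ contains both. For a set $C$ of vertices we write $x(C)$ for the sum of the corresponding coordinates.

\begin{proposition}\label{prop:clique}
The polytope $\cP_\Lambda$ is $2$-level if and only if it is defined by the equations $\sum_{a\in E_i}x_{ia}=1$ and the inequalities $x(C)\le1$ for the cliques $C$ of $\Gamma_\Lambda$.
\end{proposition}

We need a version of Lemma~\ref{lem:corner} for two rows.

\begin{lemma}\label{lem:tworows}
Let $i\ne j$, and take functions $\phi:E_i\to\{0,1\}$ and $\psi:E_j\to\{0,1\}$. If the pair $(\phi(\mu(i)),\psi(\mu(j)))$ takes all four values on $\Lambda$, then it does so on four matchings of $\Lambda$ that agree outside the rows $i$ and $j$.
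\end{lemma}

\begin{proof}
Let $U=[k]\setminus\{i,j\}$. For irrational $\tau$ put $y_a=y_a(\tau)=\min(M_{ia}-\tau,M_{ja})$. By genericity a unique matching $\nu_\tau$ of $U$ minimises $M^y$. Divide the columns that it misses into $B_i(\tau)$ and $B_j(\tau)$, according to the row that attains $y_a$. We prove three claims.

\smallskip
\noindent\textbf{Claim 1.} If $a\in B_i(\tau)$ and $b\in B_j(\tau)$, then $\nu_\tau\cup\{(i,a),(j,b)\}\in\Lambda$.

Let $I$ be the image of this matching. Any matching $\mu$ of $[k]$ with image $I$ satisfies $M(\mu)-\tau\ge M^y(\nu_\tau)+\sum_{c\in I}y_c$, and the given one attains equality.

\smallskip
\noindent\textbf{Claim 2.} As $\tau$ increases, $B_i(\tau)$ grows and $B_j(\tau)$ shrinks.

Suppose that $a\in B_i(\tau)$ and $\tau'>\tau$, or that $a\in B_j(\tau)$ and $\tau'<\tau$. Put $y'=y(\tau')$. In both cases $y'_a-y_a\le y'_b-y_b$ for all $b$. So $\nu_\tau$ minimises $M^{y'}$ among the matchings of $U$ with image in $\im\nu_\tau\cup\{a\}$. By Lemma~\ref{lem:free}, the matching $\nu_{\tau'}$ misses $a$. Moreover the same row attains $y_a$ and $y'_a$.

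\smallskip
\noindent\textbf{Claim 3.} For each $\mu\in\Lambda$ there is $\tau$ with $\mu(i)\in B_i(\tau)$ and $\mu(j)\in B_j(\tau)$.

Since $\mu$ is the unique optimum, linear programming duality gives a non-empty open set of $\rho\in\RR^k$ for which $\mu$ selects the unique smallest entry of $(M_{la}-\rho_l)$ in each column of $\im\mu$. Choose $\rho$ with $\rho_j=0$ and $\tau=\rho_i$ irrational. Then $\mu|_U$ minimises $M^y$ among the matchings of $U$ with image in $\im\mu$. By Lemma~\ref{lem:free}, the matching $\nu_\tau$ misses $\mu(i)$ and $\mu(j)$, and the claim follows.

\smallskip
For $\epsilon\in\{0,1\}$ consider the set of $\tau$ such that $\phi$ takes the value $\epsilon$ on $B_i(\tau)$. By Claim 2 these two sets are closed upwards, and so they are nested. The two analogous sets for $\psi$ and $B_j(\tau)$ are also nested. By Claim 3, each set of the first pair meets each set of the second. So the four sets have a common element $\tau$, and Claim 1 provides the four matchings.
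\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
By Lemma~\ref{lem:corner} the given equations define the affine span of $\cP_\Lambda$. Each function $1-x(C)$ takes only the values $0$ and $1$ on $\Lambda$, which proves one direction.

Suppose that $\cP_\Lambda$ is $2$-level and let $\ell$ be a facet function. Write $\ell(\mu)=\sum_ic_i(\mu(i))$. By Lemma~\ref{lem:corner}, each $c_i$ takes at most two values on $E_i$, and they differ by one. A row with $c_i$ non-constant therefore splits $\Lambda$ into two non-empty \emph{sides}. For any two such rows, one of the four intersections of their sides is empty. Otherwise $\ell$ would take three values, by Lemma~\ref{lem:tworows}.

Fix $\mu\in\Lambda$ with $\ell(\mu)=1$. It follows that any two sides avoiding $\mu$ are nested or disjoint. So the union of these sides is a disjoint union of some of them, and the edges defining the latter form a clique $C$. The function $1-x(C)$ is the indicator of the set of matchings that lie on the same sides as $\mu$. This set contains $\mu$, and $\ell=1$ on it. Hence $x(C)=1$ defines a proper face containing our facet, and so it defines the facet.
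\end{proof}

\section{Pointed matching fields and perfect graphs}\label{sec:pointed}

Let $M$ now be a generic $k\times m$ matrix. Append a $k\times k$ block with zeros on the diagonal and very large entries elsewhere. The matching field of the resulting matrix, with its columns in any order, is the \emph{pointed} matching field of $M$. Its members correspond to the lightest perfect matchings of the square submatrices of $M$, including the empty one. We call these matchings \emph{optimal}. We identify the matching field polytope with the convex hull $\cP_M\subset\RR^{k\times m}$ of their indicator vectors. Subsets of optimal matchings are optimal, and optimal matchings are stable in $H_M$.

\subsection{Classification}

We use the following results. The strong perfect graph theorem says that a graph is perfect if and only if it is Berge \cite{CRST}, and Berge graphs can be recognised in polynomial time \cite{CCLSV}. For a graph $H$, let $Q(H)$ be the polytope defined by $x\ge0$ and $x(C)\le1$ for all cliques $C$. Then $H$ is perfect if and only if $Q(H)$ is the convex hull of the stable sets \cite{Chv}.

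We also use the regular triangulation $\mathcal T$ of $\Delta_{k-1}\times\Delta_{m-1}$ defined by $M$, see \cite[Chapters 5 and 8]{Stu}. Its faces are the supports of the non-negative integer matrices that are heaviest among those with the same row and column sums. It is unimodular, so it has $\binom{n-2}{k-1}$ maximal simplices, each with $n-1$ vertices. Its graph is $H_M$.

\begin{lemma}\label{lem:cliques}
If $\cP_M=Q(H_M)$, then the finest Cayley partitions correspond to the maximal cliques $C$ of $H_M$, and the partition of $C$ has $|C|+1$ blocks.
\end{lemma}

\begin{proof}
The polytope is $2$-level, and its facet functions are the coordinates $x_e$ and the functions $1-x(C)$ for maximal cliques $C$. A set of these with sum one contains exactly one function $1-x(C)$, as we see at the origin. The other members must then be the $x_e$ with $e\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
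We divide the proof into three steps.

\smallskip
\noindent\textbf{Step 1. Smooth fixed points.}
Suppose that $\init_w(G)=J_A$. This ideal is $\ZZ^n$-graded, so there is a linear map $L\to\ZZ^n$ sending $v_I$ to the indicator vector of $I$. In particular the $v_I$ are distinct vertices of $\cP_A$. Suppose that $X_A$ is smooth at the fixed point of $v_{I_0}$. Then the vectors $v_I-v_{I_0}$ generate a free semigroup of rank $km$. The $km$ generators with $|I\setminus I_0|=1$ are distinct and irreducible, so they form its basis.

Put $P_{I_0}=1$. The corresponding Pl\"ucker variables are, up to sign, the entries $y_{ia}$ of a $k\times m$ matrix. They are algebraically independent modulo $J_A$, and every $P_I$ is congruent to a monomial in them. Let $M_{ia}$ be the weight of $y_{ia}$ minus $w_{I_0}$. Each $P_I$ agrees on the Grassmannian with a signed minor $\delta_I$ of $(y_{ia})$. The initial form of $P_I-\delta_I$ lies in $J_A$, so it is neither $P_I$ nor a polynomial in the $y_{ia}$. Hence $P_I\equiv\init_M(\delta_I)$ modulo $J_A$, and $\init_M(\delta_I)$ is a monomial. We may perturb and rescale $M$ to make it generic, and then $A$ is the configuration of its pointed matching field.

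\smallskip
\noindent\textbf{Step 2. The conditions are necessary.}
Suppose that $M$ gives a reduced toric degeneration. The polytope $\cP_M$ contains the origin and the unit vectors, so its facets through the origin are the coordinate facets. By Theorem~\ref{thm:reduced} it is $2$-level. Evaluating at the origin and at the unit vectors shows that any other facet function has the form $1-x(C)$. The set $C$ is a clique, because two non-adjacent vertices form an optimal matching. Hence $\cP_M=Q(H_M)$.

It follows that $H_M$ is perfect, which gives (i), and that every stable set is an optimal matching. By Theorem~\ref{thm:reduced} and Lemma~\ref{lem:cliques}, the graph has $\binom{n-2}{k-1}$ maximal cliques, each of size $n-1$. These must be the maximal simplices of $\mathcal T$. So every clique is a face of $\mathcal T$. Thus a perfect matching of a square submatrix is stable exactly when it is the lightest, and is a clique exactly when it is the heaviest. This gives (ii).

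\smallskip
\noindent\textbf{Step 3. The conditions are sufficient.}
Assume (i) and (ii). Consider the rewriting rule on monomials that replaces a factor $y_{ia}y_{jb}$ by $y_{ib}y_{ja}$ whenever the latter is lighter. We claim that each class of monomials with given row and column sums contains only one monomial that cannot be rewritten. By Buchberger's criterion for the $2\times2$ minors, it is enough to check this in degree three.

Suppose that only two rows $i$ and $j$ occur, and order the columns by increasing $M_{ia}-M_{ja}$. In a monomial that cannot be rewritten, the variables of row $i$ come weakly before those of row $j$. This determines the monomial. The same applies if only two columns occur. The remaining classes consist of the perfect matchings of a $3\times3$ submatrix, where the claim is the first half of (ii).

The claim shows that every stable set is an optimal matching. The same argument for $-M$ uses the second half of (ii), and shows that every clique is a face of $\mathcal T$. By (i) the graph $H_M$ is perfect. Hence $\cP_M=Q(H_M)$, and this polytope is $2$-level. By Lemma~\ref{lem:cliques} there are $\binom{n-2}{k-1}$ finest Cayley partitions, each with $n$ blocks. We conclude by Proposition~\ref{prop:mult} and Theorem~\ref{thm:reduced}.

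\smallskip
Finally, $H_M$ has $km$ vertices and (ii) involves $O(k^3m^3)$ comparisons, so both conditions can be tested in polynomial time.
\end{proof}

\subsection{Examples}

The matrices below may be perturbed and rescaled to be generic without changing their graphs or matching fields. The first example shows that the inequality in Theorem~\ref{thm:period} can be strict.

\begin{example}
For $\Gr(3,7)$ consider
\[
M=\begin{bmatrix}0&3&2&0\\2&0&3&0\\3&2&0&0\end{bmatrix}.
\]
The neighbours of each of $11$, $22$, $33$ in $H_M$ form a clique of size five. Among the other nine vertices, the only non-adjacent pairs are $\{14,32\}$, $\{24,13\}$ and $\{34,21\}$. So $H_M$ is perfect and has $3+8=11$ maximal cliques, all of size six. Its four stable triples are the four optimal matchings of size three, and so $\cP_M=Q(H_M)$. By Lemma~\ref{lem:two} the configuration is terminal, with $u_0$ the all-ones matrix in degree seven. We have $c_1(A)=11\cdot7!$ and $c_1(\GT)=10\cdot7!$. So this matching field does not give a toric degeneration.
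\end{example}

In the next example the second coefficient is needed.

\begin{example}
For $\Gr(3,6)$ consider
\[
M=-\begin{bmatrix}5&4&0\\4&2&0\\0&0&0\end{bmatrix}.
\]
The graph $H_M$ consists of the triangle $B=\{13,22,31\}$ joined to a five-cycle on $Z=\{11,12,21,23,32\}$, together with the vertex $33$ whose neighbours form a clique. One checks that the configuration is terminal. Its facet functions are the nine coordinates, six functions $1-x(C)$ for cliques of size five, and $2-2x(B)-x(Z)$. The last one has width two, and $r=2$ is complete. Among the ordered pairs of maximal cliques, the numbers that meet in $5$, $4$, $3$, $2$ vertices are $6$, $12$, $14$, $4$ respectively. Hence
\[
\frac{c_2(A)}{12!}=\frac12\Big(\frac6{32}+\frac{12}{16}+\frac{14}8+\frac44\Big)+\frac18=\frac{63}{32},
\]
where $\frac18$ comes from the facet of width two. This equals $c_2(\GT)/12!$. So we have a toric degeneration, and it is not reduced.
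\end{example}

We end with a family to which Theorem~\ref{thm:pointed} applies for all $k$ and $n$.

\begin{example}
Choose any signs $\epsilon_1,\dots,\epsilon_m$. Put $M_{ia}=-i\cdot a$ for $i\ge2$ and $M_{1a}=-2a+\epsilon_a2^{-a}$. We work in the complement of $H_M$ and call the vertices of the first two rows \emph{upper}. For $i<j$ and $j\ge3$, the vertices $ia$ and $jb$ are adjacent exactly when $a<b$. In each column one upper vertex, selected by the sign, is \emph{favoured}: it is adjacent to all later vertices of the other upper row. There are no further edges.

In a $3\times3$ submatrix, a stable perfect matching of $H_M$ matches the last row to the last column, and one that is a clique matches it to the first column. The remaining $2\times2$ submatrix determines the rest. This gives (ii).

For (i), suppose that $Z$ induces an odd cycle of length at least five or its complement. Within $Z$, no vertex $e$ is \emph{dominated} by another vertex $e'$, meaning that all neighbours of $e$ other than $e'$ are adjacent to $e'$. If $Z$ has an edge between upper vertices, choose such an edge $fh$ with $f$ in the earliest possible column. Then $f$ is favoured and dominates the later vertices of its row. So $h$ has no other upper neighbour in $Z$, and $f$ dominates $h$, a contradiction. Hence the upper vertices of $Z$ have nested neighbourhoods, and there is at most one of them. But then $Z$ is an induced subgraph of a comparability graph, which is impossible. So each of the $2^{m}$ choices of signs gives a reduced toric degeneration of $\Gr(k,n)$.
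\end{example}

\end{document}
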